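\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\d=\partial
\let\wt=\widetilde
\let\wh=\widehat
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Compressible flows with ripped density]{A short proof of global existence for compressible flows with ripped density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Mucha showed that the compressible Navier-Stokes equations on the two-dimensional torus have a global solution for $H^1$ initial velocity and bounded nonnegative initial density, if the bulk viscosity is large. We give a short proof of their theorem, for all pressure laws $a\rho^\gamma$ with $\gamma\geq1$ and with no condition on the divergence of the initial velocity.

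The point is that the density can be bounded as soon as the acceleration satisfies an estimate that is polynomial in the bulk viscosity, of any degree. No commutator estimate, space-time estimate of the pressure or decay estimate is needed.
\end{abstract}
\maketitle

\section*{Introduction}

The main obstacle to a global theory of viscous compressible flows in two dimensions is the possible concentration of mass: as long as the density stays bounded, viscosity smoothes the velocity. R.~Danchin and P.B.~Mucha \cite{DM} found a regime in which concentration can be excluded for large data, that of a large bulk viscosity $\nu.$ Their initial density is ``ripped'': it is only bounded, and may vanish on an arbitrary set.

The existing proofs of this result work hard to make the estimates of the velocity and of the acceleration independent of $\nu.$ We show that most of that work can be left out. Our proof has the following features:
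\begin{itemize}
\item the $H^1$ bound for the velocity comes from a linear Gronwall inequality, with no preliminary estimate of the pressure;
\item the bound for the acceleration is allowed to grow like $\nu^4,$ so that all its error terms are estimated pointwise, in one go;
\item these two bounds control the density for all time, by direct integration along particle paths;
\item weak convergence of the effective flux suffices to pass to the limit, even in the energy balance.
\end{itemize}
Besides textbook inequalities, we use two classical results without proof: local existence for regular positive densities, and the DiPerna-Lions renormalization lemma. Both are stated in Section \ref{s:existence}, and both are also used in \cite{DM}.

\section{The results}

On the torus $\T^2=\R^2/\Z^2,$ we consider the system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\rho_t+\div(\rho v)=0,\\[1ex]
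(\rho v)_t+\div(\rho v\otimes v)-\mu\Delta v-(\lambda+\mu)\nabla\div v+\nabla P=0,\\[1ex]
(\rho,\rho v)|_{t=0}=(\rho_0,\rho_0v_0),
\end{array}\right.
\end{equation}
where $P=a\rho^\gamma$ with $a>0$ and $\gamma\geq1,$ $\mu>0$ and $\nu:=\lambda+2\mu>0.$ We write $\int$ for the integral over $\T^2,$ $\|\cdot\|_p$ for the norm of $L_p(\T^2),$ $\bar f:=\int f$ and $\wt f:=f-\bar f.$ The convective derivative, the vorticity and the effective viscous flux are
$$\dot f:=f_t+v\cdot\nabla f,\qquad \omega:=\curl v=\d_1v^2-\d_2v^1\andf G:=\nu\div v-P.$$
If $\cP$ is the projector onto divergence-free fields, then $\|\nabla\cP v\|_2=\|\omega\|_2$ and $\|\nabla^2\cP v\|_2=\|\nabla\omega\|_2.$

As in \cite{DM}, the data are normalized by
\begin{equation}\label{eq:norm}
\int\rho_0=1\andf\int\rho_0v_0=0.
\end{equation}
Define the potential energy and the total energy by
$$e(\rho):=\rho\int_1^\rho\frac{P(s)}{s^2}\,ds-P(1)(\rho-1)\geq0\andf E:=\int\Bigl(\frac12\rho|v|^2+e(\rho)\Bigr).$$
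Since $\rho e'-e=P-P(1),$ sufficiently regular solutions satisfy, for all $t\geq0,$
\begin{gather}
\label{eq:cons}\int\rho(t)=1,\qquad\int(\rho v)(t)=0,\\
\label{eq:energy}E(t)+\int_0^tD\,d\tau=E_0:=E(0)\with D:=\nu\|\div v\|_2^2+\mu\|\omega\|_2^2.
\end{gather}

For $\gamma>1,$ global weak solutions are provided by the theory of P.-L.~Lions \cite{Lions} and E.~Feireisl \cite{Fei}, but it is not known in general that their density is bounded. Solutions with bounded discontinuous density were constructed by D.~Hoff \cite{Hoff} for small energy, and by B.~Desjardins \cite{Des} for short time.

The theorem of Danchin and Mucha removes both restrictions if $\nu$ is large and $\|\div v_0\|_2\leq K\nu^{-1/2}.$ Its proof combines the logarithmic interpolation inequality of \cite{Des}, a modified energy functional, a commutator estimate from \cite{CLMS} and a long time-weighted estimate. Other domains have been treated by X.~Liao and S.M.~Zodji \cite{LZ} and by S.~Wang, G.~Wu and X.~Zhong \cite{WWZ}.

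The closest work to ours is that of Q.~Lei and C.~Xiong \cite{LX}, who removed the condition on $\div v_0$ for $\gamma>1.$ They replace the logarithmic inequality by Hardy-BMO duality, and bound the density by means of $\|\wt G\|_\infty.$ To do so, they establish a space-time estimate of the pressure, an estimate of $\dot v$ that is uniform in $\nu,$ and the exponential decay of the solution; they conclude with Zlotnik's lemma.

\medbreak
Here is the statement that we prove.
\begin{thm}\label{thm:main}
Let $R\geq2^\gamma$ and $N>0.$ There exists $\nu_0,$ depending only on $a,$ $\gamma,$ $\mu,$ $R$ and $N,$ with the following property. If $\nu\geq\nu_0$ and if $(\rho_0,v_0)\in L_\infty(\T^2)\times H^1(\T^2)$ satisfies \eqref{eq:norm} and
\begin{equation}\label{eq:data}
0\leq\rho_0\leq R,\qquad\|\nabla v_0\|_2\leq N,
\end{equation}
then \eqref{CNS} has a global distributional solution that satisfies \eqref{eq:cons} and \eqref{eq:energy} for all $t\geq0,$ and
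$$0\leq\rho\leq2R,\qquad\rho\in\cC(\R_+;L_p)\ \hbox{ for all }p<\infty,\qquad\sqrt\rho\,v\in\cC(\R_+;L_2).$$
Moreover, with $\sigma(t):=\min(1,t),$
\begin{equation}\label{eq:reg}
\begin{gathered}
v\in L_\infty(\R_+;H^1),\qquad(\nabla^2\cP v,\nabla G,\sqrt\rho\,\dot v)\in L_2(\R_+\times\T^2),\\
\sqrt{\sigma\rho}\,\dot v\in L_\infty(\R_+;L_2),\qquad\sqrt\sigma\,\nabla\dot v\in L_2(\R_+\times\T^2),\\
(\div v,\curl v)\in L_r(0,T;L_\infty)\quad\hbox{for all }\ r<2\ \hbox{ and }\ T<\infty.
\end{gathered}
\end{equation}
\end{thm}

\begin{rmk}
Taking $R=\max(2^\gamma,\|\rho_0\|_\infty)$ and $N=1+\|\nabla v_0\|_2$ gives all of \cite[Theorem 1.1]{DM}, without the condition on $\div v_0.$ (The coefficient $a$ is regarded as fixed in \cite{DM}; the threshold found there depends on it as well.)
\end{rmk}
\begin{rmk}
We do not revisit the companion statements of \cite{DM} on uniqueness, the limit $\nu\to\infty$ and dimension three, nor the decay rates of \cite{LX}. For uniqueness with nonlinear pressure laws, see \cite{PV}.
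\end{rmk}

Let us explain the argument. Along a particle path,
$$\nu\frac d{dt}\log\rho=-\wt G-\wt P,$$
and conservation of mass forces $\wt P\geq a$ wherever the density is large. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\int_0^\infty\bigl(\|\wt G\|_\infty-a\bigr)_+\,dt=o(\nu).
\end{equation}
Thanks to the positive part, a bound for $\|\wt G\|_\infty$ in $L_2(1,\infty)$ takes care of large times, and no decay is needed. Now, the $H^1$ estimate of the velocity puts $\wt G$ in $L_2(\R_+;H^1),$ and $H^1$ only just fails to embed in $L_\infty.$ An arbitrarily small power of $\|\nabla\dot v\|_2$ fills the gap. Hence any bound for $\nabla\dot v$ that is polynomial in $\nu$ gives \eqref{eq:goal}, and the crudest computation provides one.

The simplification lies in this observation; the individual tools are known. Identity \eqref{eq:id} below is the one used in \cite{LX}, and goes back to \cite{VK,HL}. The equation for $\dot v$ and the study of $\rho$ along particle paths are as in \cite{Hoff}. Interpolation with a small exponent is a familiar way of taming a poor high-order bound in two dimensions; see \cite{FJLL} for density-dependent viscosities. The continuation argument follows \cite{HLX,DM}, and the compactness of the density is obtained by the method of \cite{Lions}.

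Section \ref{s:reg} contains the a priori estimates, and Section \ref{s:existence} the construction of the solution. Two known inequalities are proved in the appendix.

\section{Regularity estimates}\label{s:reg}

We call a solution of \eqref{CNS} \emph{regular} on $[0,T]$ if
\begin{equation}\label{eq:class}
\begin{gathered}
\rho\in\cC([0,T];W^1_4),\qquad\inf\rho>0,\\
v\in\cC([0,T];H^2)\cap L_2(0,T;W^2_4),\qquad v_t\in L_2(0,T;H^1).
\end{gathered}
\end{equation}
The equations then give $\rho_t\in\cC([0,T];L_4)$ and $\dot v\in\cC([0,T];L_2)\cap L_2(0,T;H^1).$ In particular $P$ and $\nabla v$ belong to $\cC([0,T];H^1)\cap H^1(0,T;L_2).$ Such a solution satisfies \eqref{eq:cons} and \eqref{eq:energy}.

In this section, $\nu\geq\max(1,2\mu)$ and $(\rho,v)$ is a regular solution with data satisfying \eqref{eq:norm} and \eqref{eq:data}. We assume that
\begin{equation}\label{eq:boot}
\rho\leq2R\quad\hbox{on }\ [0,T]\times\T^2,
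\end{equation}
a hypothesis that will be removed in Proposition \ref{p:rho}. The letter $C$ denotes constants depending only on $a,\gamma,\mu,R,N,$ and \emph{not on $\nu,$ $T$ or $\inf\rho$}. We set
$$q:=\nu^{-1}\wt G^2+\mu\omega^2,\qquad A:=\int q\andf B:=\int\rho|\dot v|^2.$$

With $\nabla^\perp:=(-\d_2,\d_1),$ the momentum equation reads
\begin{equation}\label{eq:mom}
\rho\dot v=\nabla G+\mu\nabla^\perp\omega.
\end{equation}
The Helmholtz projectors being bounded on $L_p$ for $1<p<\infty,$ we have
\begin{equation}\label{eq:ell}
\|\nabla G\|_p+\|\nabla\omega\|_p\leq C_p\|\rho\dot v\|_p,\quad\hbox{whence}\quad\|\nabla G\|_2^2+\|\nabla\omega\|_2^2\leq CB.
\end{equation}
Applying Ladyzhenskaya's inequality $\|\wt f\|_4^2\leq C\|\wt f\|_2\|\nabla f\|_2$ to $G$ and $\omega,$ we deduce
\begin{equation}\label{eq:q}
\|q\|_2^2\leq CAB.
\end{equation}
If $\int\rho w=0,$ then $|\bar w|=|\int\rho\wt w|\leq C\|\nabla w\|_2.$ By \eqref{eq:cons} and \eqref{eq:mom}, this applies to $v$ and to $\dot v$:
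\begin{equation}\label{eq:poincare}
\|v\|_{H^1}\leq C\|\nabla v\|_2\andf\|\dot v\|_{H^1}\leq C\|\nabla\dot v\|_2.
\end{equation}
In particular $E_0\leq C.$ Finally, $\nu\div v=\wt G+\wt P$ with $|\wt P|\leq C,$ and $\|\nabla v\|_2^2=\|\div v\|_2^2+\|\omega\|_2^2.$ Together with \eqref{eq:energy}, this gives
\begin{equation}\label{eq:AD}
\|\nabla v\|_2^2\leq C\min(D,1+A),\qquad A\leq2D+C\andf\int_0^TD\,dt\leq C.
\end{equation}

\subsection{Sobolev estimates for the velocity}

\begin{prop}\label{p:H1}
We have
$$\sup_{[0,T]}A+\int_0^TB\,dt\leq C\nu\qquad\hbox{and, if }T\geq1,\qquad\int_1^TB\,dt\leq C.$$
\end{prop}
\begin{proof}
Testing \eqref{eq:mom} by $\dot v$ gives
$$B=-\int\wt G\div\dot v-\mu\int\omega\curl\dot v.$$
In dimension two, $\div\dot v=(\d_t+v\cdot\nabla)\div v+(\div v)^2-2\det\nabla v.$ Since $\dot P=-\gamma P\div v,$ we get the first of the two identities
$$\nu\div\dot v=\dot G+(\wt G+\wt P-\gamma P)\div v-2\nu\det\nabla v,\qquad\curl\dot v=\dot\omega+\omega\div v,$$
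the second one being a direct computation. Now use $2\int f\dot f=\frac d{dt}\int f^2-\int f^2\div v$ with $f=\omega$ and $f=\wt G.$ The convective derivatives of $G$ and $\wt G$ differ by a function of $t$ only, which is orthogonal to $\wt G.$ We obtain
\begin{equation}\label{eq:id}
\frac12A'+B=2\int\wt G\det\nabla v-\frac12\int q\div v+\frac1\nu\int\wt G\,(\gamma P-\wt P)\div v.
\end{equation}
By Wente's inequality (Lemma \ref{l:wente}) and Poincar\'e's inequality, the right-hand side is at most
$$C\bigl(\|\nabla G\|_2\|\nabla v\|_2+\|q\|_2+\|\nabla G\|_2\bigr)\|\nabla v\|_2\leq CB^{1/2}(1+A)^{1/2}D^{1/2},$$
where we used \eqref{eq:ell}, \eqref{eq:q} and \eqref{eq:AD}. Hence
$$A'+B\leq CD\,(1+A).$$
Gronwall's lemma and \eqref{eq:AD} give, for $0\leq s\leq t\leq T,$
$$A(t)+\int_s^tB\,d\tau\leq C\bigl(1+A(s)\bigr)\leq C\bigl(1+D(s)\bigr).$$
For the first claim, take $s=0$ and note that $D(0)\leq\nu N^2.$ For the second one, take $s\in[0,1]$ such that $D(s)\leq E_0.$
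\end{proof}

\subsection{Weighted estimates}

Here we make no attempt to save powers of $\nu.$
\begin{prop}\label{p:weight}
We have
$$\sup_{[0,T]}\sigma B+\int_0^T\sigma\|\nabla\dot v\|_2^2\,dt\leq C\nu^4.$$
\end{prop}
\begin{proof}
Summing over repeated indices, write the momentum equation as
$$m^j:=\rho\dot v^j=\d_iS_{ij}\with S_{ij}:=\mu\d_iv^j+\bigl((\nu-\mu)\div v-P\bigr)\delta_{ij}.$$
For any function $f,$ we have
$$\d_t\d_if+\d_k(v^k\d_if)=\d_i(\dot f+f\div v)-\d_k(f\d_iv^k).$$
Apply this to $f=S_{ij},$ and use $(\d_t+v\cdot\nabla)\d_iv=\d_i\dot v-\d_iv\cdot\nabla v,$ $\dot P=-\gamma P\div v$ and $|S|\leq C(\nu|\nabla v|+1).$ This yields
\begin{equation}\label{eq:m}
m_t+\d_k(v^km)=\mu\Delta\dot v+(\nu-\mu)\nabla\div\dot v+\div F\with|F|\leq C\bigl(\nu|\nabla v|^2+|\nabla v|\bigr).
\end{equation}
By \eqref{eq:class}, $m\in L_2(0,T;H^1)\cap H^1(0,T;H^{-1}),$ and multiplication by $1/\rho$ is bounded on $H^1.$ The chain rule therefore applies to $B=\int|m|^2/\rho$ (mollify $m$ in time). With the mass equation, it gives
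$$\frac12B'=\langle m_t,\dot v\rangle-\frac12\int\rho_t|\dot v|^2=\langle m_t+\d_k(v^km),\dot v\rangle.$$
So testing \eqref{eq:m} by $\dot v$ leads to
$$B'+\mu\|\nabla\dot v\|_2^2\leq\mu^{-1}\|F\|_2^2\leq C\bigl(\nu^2\|\nabla v\|_4^4+D\bigr).$$
From $(\div v)^2\leq2q+C$ and Young's inequality, we get $(\div v)^4\leq4q^2+C(\div v)^2.$ Hence, by \eqref{eq:q},
$$\|\nabla v\|_4^4\leq C\bigl(\|\div v\|_4^4+\|\omega\|_4^4\bigr)\leq C(AB+D).$$
As $A\leq C\nu$ and $0\leq\sigma,\sigma'\leq1,$ we conclude that
$$(\sigma B)'+\mu\sigma\|\nabla\dot v\|_2^2\leq C\nu^3(B+D).$$
It remains to integrate, using Proposition \ref{p:H1} and \eqref{eq:AD}.
\end{proof}

\begin{col}\label{c:H}
Let $H:=\|\wt G\|_\infty+\|\omega\|_\infty.$ For all $\theta\in(0,1)$ and all intervals $I\subset[0,T],$
\begin{equation}\label{eq:H}
\int_I\sigma^\theta H^2\,dt\leq C_\theta\,\nu^{4\theta}\biggl(\int_IB\,dt\biggr)^{1-\theta}.
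\end{equation}
Consequently, for all $r\in[1,2),$ the norm of $(\div v,\omega)$ in $L_r(0,T;L_\infty)$ is bounded in terms of $r,$ $T,$ $\nu$ and $a,\gamma,\mu,R,N.$
\end{col}
\begin{proof}
Let $p:=4/(2-\theta)>2.$ By the embedding $W^1_p\hookrightarrow L_\infty,$ \eqref{eq:ell} and \eqref{eq:poincare},
$$H\leq C_\theta\|\rho\dot v\|_p\leq C_\theta\|\rho\dot v\|_2^{1-\theta}\|\rho\dot v\|_4^\theta\leq C_\theta B^{(1-\theta)/2}\|\nabla\dot v\|_2^\theta.$$
H\"older's inequality and Proposition \ref{p:weight} give \eqref{eq:H}. If $\theta<(2-r)/r,$ then $\sigma^{-\theta r/(2-r)}$ is integrable on $(0,T),$ so that \eqref{eq:H} and H\"older's inequality bound $H$ in $L_r(0,T).$ Finally, $|\div v|\leq H+C.$
\end{proof}

\subsection{An upper bound for the density}

\begin{prop}\label{p:rho}
There exists $\nu_0=\nu_0(a,\gamma,\mu,R,N)\geq\max(1,2\mu)$ such that, if $\nu\geq\nu_0,$ every regular solution with data satisfying \eqref{eq:norm} and \eqref{eq:data} obeys \eqref{eq:boot}.
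\end{prop}
\begin{proof}
Since $\rho$ is continuous and $\rho_0\leq R,$ it suffices to show, for arbitrary $T,$ that \eqref{eq:boot} implies $\rho\leq3R/2$ on $[0,T]\times\T^2.$

Take $\theta=1/5$ in \eqref{eq:H}. Proposition \ref{p:H1} and the Cauchy-Schwarz inequality give
$$\int_0^{\min(1,T)}H\,dt\leq C\nu^{4/5}\qquad\hbox{and, if }T\geq1,\qquad\int_1^TH^2\,dt\leq C\nu^{4/5}.$$
As $(H-a)_+\leq\min(H,H^2/a),$ it follows that
\begin{equation}\label{eq:excess}
\int_0^T(H-a)_+\,dt\leq C\nu^{4/5}.
\end{equation}
Next, because the total mass is one and $R\geq2^\gamma,$ we have $\bar P\leq a(2R)^{\gamma-1}\leq aR^\gamma/2.$ Hence $\wt P\geq aR^\gamma/2\geq a$ wherever $\rho\geq R.$

The field $v$ is in $L_1(0,T;W^1_\infty),$ so it has a flow. Let $X$ be a particle path and $y(t):=\rho(t,X(t)).$ By the mass equation,
$$\nu(\log y)'=-(\wt G+\wt P)(t,X(t))\leq H-a\quad\hbox{whenever }\ y\geq R.$$
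If $y(t)>R,$ integrate from the last time before $t$ at which $y=R.$ By \eqref{eq:excess},
$$y(t)\leq R\exp\bigl(C\nu^{-1/5}\bigr),$$
which is less than $3R/2$ for $\nu$ large enough.
\end{proof}

\section{The proof of existence}\label{s:existence}

We rely on the following two classical facts. The first one is due to Solonnikov \cite{Sol}; for the class \eqref{eq:class}, see \cite{CCK}. These references deal with the Dirichlet problem, and their proofs apply on the torus with no boundary to take care of. The compatibility condition of \cite{CCK} is automatic for a positive density.
\begin{thm}\label{thm:local}
Let $\lambda\geq0,$ $\rho_0\in W^1_4$ with $\inf\rho_0>0,$ and $v_0\in H^2.$ Then \eqref{CNS} has a unique regular solution on some interval $[0,T],$ where $T>0$ depends only on the coefficients and on an upper bound for $\|\rho_0\|_{W^1_4}+\|1/\rho_0\|_\infty+\|v_0\|_{H^2}.$
\end{thm}
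The second one is from \cite{DPL}; see also \cite[Chapter 6]{NS}.
\begin{thm}\label{thm:DPL}
Let $v\in L_2(0,T;H^1),$ and let $\rho\in\cC([0,T];H^{-1})$ be a bounded nonnegative solution of $\rho_t+\div(\rho v)=0.$ Then $\rho\in\cC([0,T];L_p)$ for all $p<\infty$ and, for all $\beta\in\cC^1([0,\infty))$ and $t\in[0,T],$
\begin{equation}\label{eq:renorm}
\int\beta(\rho(t))=\int\beta(\rho(0))-\int_0^t\!\!\int\bigl(\rho\beta'(\rho)-\beta(\rho)\bigr)\div v.
\end{equation}
\end{thm}
Approximating $\rho\log\rho$ by $\rho\log(\rho+\delta)$ shows that \eqref{eq:renorm} also holds for $\beta=\rho\log\rho,$ and thus for $\beta=e$ whatever $\gamma\geq1.$

From now on, $\nu\geq\nu_0$ is fixed, and constants may depend on it.

\subsubsection*{Step 1: Regular data give global solutions}
Consider data as in Theorem \ref{thm:local} that satisfy \eqref{eq:norm} and \eqref{eq:data}, and suppose that the maximal existence time $T^*$ is finite. By Proposition \ref{p:rho}, all the estimates of Section \ref{s:reg} hold up to $T^*.$ In particular $\div v\in L_1(0,T^*;L_\infty),$ so that $1/\rho$ is bounded. Furthermore, on $(T^*/2,T^*),$ the function $B$ is bounded and $b:=\|\rho\dot v\|_4$ is integrable, by Proposition \ref{p:weight} and \eqref{eq:poincare}.

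Let $Y:=\log(\mathrm e+\|\nabla\rho\|_4).$ From the decomposition
$$\wt v=\nabla^\perp\Delta^{-1}\omega+\nu^{-1}\nabla\Delta^{-1}\wt G+\nu^{-1}\nabla\Delta^{-1}\wt P,$$
Inequality \eqref{eq:ell}, and Lemma \ref{l:log} applied to $\wt P,$ we get
$$\|\nabla^2v\|_p\leq C\bigl(\|\rho\dot v\|_p+\|\nabla\rho\|_p\bigr)\ \hbox{ for }p=2,4,\andf\|\nabla v\|_\infty\leq C(b+Y).$$
On the other hand, differentiating the mass equation in space gives
$$\frac d{dt}\|\nabla\rho\|_4\leq C\bigl(\|\nabla v\|_\infty\|\nabla\rho\|_4+\|\nabla^2v\|_4\bigr).$$
Therefore $Y'\leq C(b+Y).$ So $\|\nabla\rho\|_4,$ and then $\|v\|_{H^2},$ are bounded on $(T^*/2,T^*).$ Theorem \ref{thm:local} extends the solution beyond $T^*,$ a contradiction.

\subsubsection*{Step 2: Approximation}
Let $(\rho_0,v_0)$ be as in Theorem \ref{thm:main}, and let $(\eta_n)$ be nonnegative mollifiers. The data
$$\rho_0^n:=\Bigl(1-\frac1n\Bigr)\eta_n*\rho_0+\frac1n\andf v_0^n:=\eta_n*v_0-\int\rho_0^n\,(\eta_n*v_0)$$
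are smooth, satisfy $\rho_0^n\geq1/n,$ \eqref{eq:norm} and \eqref{eq:data}, and tend to $(\rho_0,v_0)$ in $L_p\times H^1$ for all $p<\infty.$ Let $(\rho_n,v_n)$ be the corresponding global solutions. By Section \ref{s:reg}, $\rho_n\leq2R$ and all the norms in \eqref{eq:reg} are bounded independently of $n.$

Let $0<\tau<T.$ The sequence $\d_t\rho_n$ is bounded in $L_\infty(\R_+;H^{-1}),$ and $\d_tv_n=\dot v_n-v_n\cdot\nabla v_n$ is bounded in $L_2(\tau,T;L_{3/2}).$ By Ascoli's theorem and the compact embeddings $L_2\hookrightarrow H^{-1}$ and $H^1\hookrightarrow L_4,$ a subsequence satisfies, for all such $\tau$ and $T,$
\begin{equation}\label{eq:conv}
\rho_n\to\rho\ \hbox{ in }\ \cC([0,T];H^{-1})\andf v_n\to v\ \hbox{ in }\ \cC([\tau,T];L_4).
\end{equation}
In view of the uniform bounds, $\rho_n(t)\rightharpoonup^*\rho(t)$ in $L_\infty$ for every $t,$ $v_n\to v$ in $L_4((0,T)\times\T^2),$ and $\nabla v_n\rightharpoonup\nabla v$ in $L_2((0,T)\times\T^2).$ This yields the mass equation with $\rho(0)=\rho_0,$ the bounds $0\leq\rho\leq2R,$ and \eqref{eq:cons}. It also identifies the weak limit of $\dot v_n$ in $L_2(\tau,T;H^1)$ as $\dot v.$ By Theorem \ref{thm:DPL}, $\rho\in\cC(\R_+;L_p)$ for all $p<\infty.$

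\subsubsection*{Step 3: Strong convergence of the density}
Write \eqref{eq:renorm} with $\beta(\rho)=\rho\log\rho$ for $\rho_n$ and for $\rho,$ subtract, and use $\nu\div v_n=G_n+P(\rho_n)$:
\begin{multline*}
\nu\int\bigl(\beta(\rho_n)-\beta(\rho)\bigr)(T)+\int_0^T\!\!\int(\rho_n-\rho)\bigl(P(\rho_n)-P(\rho)\bigr)\\
=\nu\int\bigl(\beta(\rho_0^n)-\beta(\rho_0)\bigr)-\nu\int_0^T\!\!\int\rho\div(v_n-v)-\int_0^T\!\!\int(\rho_n-\rho)\bigl(G_n+P(\rho)\bigr).
\end{multline*}
The right-hand side tends to zero; for the term with $G_n,$ combine \eqref{eq:conv} with the bound for $G_n$ in $L_2(0,T;H^1).$ On the left, the first term has a nonnegative lower limit because $\beta$ is convex, and the second integrand is at least $a|\rho_n-\rho|^{\gamma+1}.$ Hence $\rho_n\to\rho$ in $L_p((0,T)\times\T^2)$ for all $p<\infty.$

We may now pass to the limit in the weak form of the momentum equation, initial data included. Moreover, $G_n,$ $\omega_n$ and $\sqrt{\rho_n}\,\dot v_n$ tend to $G,$ $\omega$ and $\sqrt\rho\,\dot v$ in the sense of distributions on $(0,\infty)\times\T^2.$ So \eqref{eq:reg} follows from weak lower semicontinuity of the norms.

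\subsubsection*{Step 4: Energy balance and time continuity}
Testing \eqref{eq:mom} by $v_n$ gives, for every $t>0,$
$$\frac12\int(\rho_n|v_n|^2)(t)-\frac12\int\rho_0^n|v_0^n|^2=\int_0^t\!\!\int(\nabla G_n+\mu\nabla^\perp\omega_n)\cdot v_n.$$
The left-hand side converges by \eqref{eq:conv}. The right-hand side pairs a weakly convergent sequence of $L_2$ with a strongly convergent one. Passing to the limit and integrating by parts, we find
\begin{equation}\label{eq:kin}
\frac12\int(\rho|v|^2)(t)-\frac12\int\rho_0|v_0|^2=-\int_0^tD\,d\tau+\int_0^t\!\!\int P\div v.
\end{equation}
Adding \eqref{eq:renorm} with $\beta=e$ gives the energy balance \eqref{eq:energy}.

Since $\sqrt\rho$ and $v$ are continuous on $(0,\infty)$ with values in $L_4,$ the map $t\mapsto\sqrt\rho\,v$ is continuous on $(0,\infty)$ with values in $L_2.$ To treat $t=0,$ note that $\d_t(\rho_nv_n)$ is bounded in $L_\infty(\R_+;H^{-1}),$ whence $\|(\rho v)(t)-\rho_0v_0\|_{H^{-1}}\leq Ct.$ Together with \eqref{eq:kin} and the continuity of $\rho,$ this shows that each of the three integrals in
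$$\|\sqrt\rho\,(v-v_0)\|_2^2=\int\rho|v|^2-2\int\rho v\cdot v_0+\int\rho|v_0|^2$$
tends to $\int\rho_0|v_0|^2$ as $t\to0.$ As $\sqrt\rho\,v_0\to\sqrt{\rho_0}\,v_0$ in $L_2,$ we get $\sqrt\rho\,v\to\sqrt{\rho_0}\,v_0$ in $L_2.$ Theorem \ref{thm:main} is proved.\qed

\appendix
\section{Two inequalities}

The first inequality goes back to Wente \cite{Wente}; see also \cite{CLMS}. On the torus, it needs nothing more than Fourier series.
\begin{lem}\label{l:wente}
For $f\in H^1(\T^2)$ and $v\in H^2(\T^2;\R^2),$ we have
$$\biggl|\int f\det\nabla v\biggr|\leq C\|\nabla f\|_2\|\nabla v\|_2^2.$$
\end{lem}
\begin{proof}
By density, we may assume that $f$ and $v$ are smooth. Then
$$\int f\det\nabla v=-4\pi^2\sum_{k+l+m=0}\det(l,m)\,\wh f_k\,\wh v^1_l\,\wh v^2_m.$$
In this sum $\det(l,m)=\det(k,l),$ so that $|\det(l,m)|\leq|l|\min(|k|,|m|).$ Put $x_k:=|k||\wh f_k|,$ $y_l:=|l||\wh v^1_l|$ and $z_m:=|m||\wh v^2_m|.$ The terms with $|k|\leq|m|$ contribute at most $4\pi^2$ times
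$$\sum_{0<|k|\leq|m|}x_k\,y_{-k-m}\frac{z_m}{|m|}\leq\biggl(\sum_{k,m}x_k^2\,y_{-k-m}^2\biggr)^{\frac12}\biggl(\sum_{0<|k|\leq|m|}\frac{z_m^2}{|m|^2}\biggr)^{\frac12}\leq3\|x\|_{\ell_2}\|y\|_{\ell_2}\|z\|_{\ell_2},$$
since at most $9|m|^2$ lattice points satisfy $|k|\leq|m|.$ For the other terms, exchange the roles of $(k,x)$ and $(m,z).$
\end{proof}

The second one is a version of the inequality of Beale, Kato and Majda \cite{BKM}. It plays no part in the a priori estimates.
\begin{lem}\label{l:log}
If $f\in W^1_4(\T^2)$ has zero mean, then
$$\|\nabla^2\Delta^{-1}f\|_\infty\leq C(1+\|f\|_\infty)\log(\mathrm e+\|\nabla f\|_4).$$
\end{lem}
\begin{proof}
By Bernstein's inequalities, the dyadic block of $\nabla^2\Delta^{-1}f$ at frequency $2^j,$ $j\geq0,$ is bounded in $L_\infty$ both by $C\|f\|_\infty$ and by $C2^{-j/2}\|\nabla f\|_4.$ Use the first bound if $2^{j/2}\leq\mathrm e+\|\nabla f\|_4,$ the second one otherwise, and sum over $j.$
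\end{proof}

\begin{thebibliography}{99}
\bibitem{BKM} J.T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.
\bibitem{CCK} Y. Cho, H.J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993), 247--286.
\bibitem{DM} R. Danchin and P.B. Mucha, Compressible Navier-Stokes equations with ripped density, \emph{Comm. Pure Appl. Math.} 76 (2023), 3437--3492. Numbering refers to arXiv:1903.09396.
\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier-Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997), 977--1008.
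\bibitem{DPL} R.J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
\bibitem{Fei} E. Feireisl, \emph{Dynamics of viscous compressible fluids}, Oxford University Press, 2004.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier-Stokes system with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016), 123--154.
\bibitem{HLX} X. Huang, J. Li and Z. Xin, Serrin-type criterion for the three-dimensional viscous compressible flows, \emph{SIAM J. Math. Anal.} 43 (2011), 1872--1886.
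\bibitem{LX} Q. Lei and C. Xiong, Global existence and incompressible limit for compressible Navier-Stokes equations with large bulk viscosity coefficient and large initial data, arXiv:2507.01432.
\bibitem{LZ} X. Liao and S.M. Zodji, Global-in-time well-posedness of the compressible Navier-Stokes equations with striated density, arXiv:2405.11900.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical topics in fluid mechanics, Vol. 2: Compressible models}, Oxford University Press, 1998.
\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, \emph{Introduction to the mathematical theory of compressible flow}, Oxford University Press, 2004.
\bibitem{PV} L. Pescatore and A. Violini, Uniqueness of solutions to the 2D compressible Navier-Stokes equations for bounded densities, arXiv:2610.18178.
\bibitem{Sol} V.A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, \emph{J. Soviet Math.} 14 (1980), 1120--1133.
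\bibitem{VK} V.A. Vaigant and A.V. Kazhikhov, On existence of global solutions to the two-dimensional Navier-Stokes equations for a compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995), 1108--1141.
\bibitem{WWZ} S. Wang, G. Wu and X. Zhong, Global weak solutions and incompressible limit to the isentropic compressible Navier-Stokes equations in 2D bounded domains with ripped density and large initial data, arXiv:2507.05608.
\bibitem{Wente} H.C. Wente, An existence theorem for surfaces of constant mean curvature, \emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\end{thebibliography}
\end{document}
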